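# Symmetric and symplectic random ensembles: closed PDEs for the distribution of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the symmetric and symplectic ensembles, Adler and van Moerbeke found inductive PDEs for the probability that the spectrum lies in a union of intervals. Their equations couple three matrix sizes. We obtain closed PDEs, involving a single size. For the Gaussian, Laguerre and Jacobi weights we construct a sixth-order equation, valid for every size, whose soft-edge limit is of BKP type. For an analytic weight $\rho$, we prove that closed equations of bounded order, in a fixed set of boundary operators, exist for arbitrarily large sizes if and only if $\rho'/\rho$ is rational. In that case the least order, in the operators of Adler and van Moerbeke, is exactly three.

**Contents**

0. Introduction
1. Beta-integrals and duality
2. Matrix integrals and Pfaffian functionals
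3. Expressing cumulants by boundary derivatives
4. Proof of Theorems 0.1–0.4
5. Appendix. Smooth convergence at the edge

## 0. Introduction

Let $\rho=e^{-V}$ be a weight with finite moments on an open interval $I$, with $V$ real analytic. For a disjoint union $E=\bigcup_1^r[c_{2i-1},c_{2i}]\subset I$, put

$$P_n(E)=\frac{\int_{E^n}|\Delta(x)|^\beta\prod\rho(x_i)\,dx_i}{\int_{I^n}|\Delta(x)|^\beta\prod\rho(x_i)\,dx_i},\qquad F=\log P_n(E),\tag{0.0.1}$$

where $\Delta$ is the Vandermonde determinant. Unless stated otherwise, $\beta=1$ or $4$. Each analytic function $v$ on $I$ defines a boundary operator $\mathcal B[v]=\sum_i v(c_i)\,\partial/\partial c_i$. If $V'=g/f$ with polynomials $f=\sum f_ix^i$ and $g=\sum g_ix^i$, set

$$\mathcal B_k=\mathcal B[x^{k+1}f]\quad(k\ge-1),\qquad \delta=\max(\deg g,\ \deg f-1).\tag{0.0.2}$$

We arrange that $\delta\ge1$, multiplying $f$ and $g$ by a common factor if necessary. The classical weights have $\delta=1$:

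| | $\rho$ | $f$ | $g$ |
|---|---|---|---|
| Gauss | $e^{-bx^2}$ | $1$ | $2bx$ |
| Laguerre | $x^ae^{-bx}$ | $x$ | $bx-a$ |
| Jacobi | $(1-x)^a(1+x)^b$ | $1-x^2$ | $a-b+(a+b)x$ |

For these weights, Adler and van Moerbeke [2, Theorems 0.1–0.3] derived a fourth-order equation for $F$ in the operators $\mathcal B_k$. It is closed when $\beta=2$. For $\beta=1$ it requires $n$ even and contains $P_{n-2}P_{n+2}/P_n^2$, and for $\beta=4$ it contains $P_{n-1}P_{n+1}/P_n^2$. Here we look for equations in $P_n$ alone.

**Definition.** Fix linearly independent analytic functions $v_1,\dots,v_M$. For a *word* $u=(j_1\le\dots\le j_k)$, of length $|u|=k$, write $\mathcal B^u=\mathcal B[v_{j_1}]\cdots\mathcal B[v_{j_k}]$. A *closed PDE of order at most $d$* for $P_n$ is a nonzero polynomial relation among the functions $\mathcal B^uF$, $1\le|u|\le d$, which has constant coefficients and holds for every $E$.

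When $2r\ge M$, the fields $\mathcal B[v_j]$ are independent at a generic point, so such a relation is a nontrivial differential equation. Its coefficients may depend on $n$.

Three tools are used:

- the Virasoro constraints, which turn boundary derivatives into averages of symmetric functions;
- a Pfaffian Giambelli formula, which accounts for all relations among these averages;
- the duality $n\mapsto-2n$, which carries algebraic independence from $\beta=1$ to $\beta=4$.

*Remark.* Suppose that $x^kf\rho\to0$ at an end of $I$ for all $k\ge0$, as assumed in [2]. In all the equations below, $E$ may then extend to that end, which is not counted among the $c_i$.

### 0.1. Symmetric and symplectic Gaussian ensembles

After rescaling, we may take

$$\rho=e^{-x^2/2},\ \ m=2n-1\quad(\beta=1);\qquad \rho=e^{-x^2},\ \ m=4n+1\quad(\beta=4).$$

Let a prime denote $\mathcal B_{-1}$, put $G_k=\mathcal B_kF$, and define

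$$\begin{aligned}
Y={}&F''''+6F''^2+4mF''+3\mathcal B_0G_0+6G_0-4G_1'+\tfrac34(m^2-1),\\[2pt]
Z={}&2G_0'''+(12F''+5m)G_0'+4\mathcal B_0G_1+12G_1-6G_2'-9F'''-(18F''+8m)F',\\[2pt]
W={}&4\big[F^{(6)}+5(3F''+m)F''''+15F''^3+15mF''^2+4(m^2-12)F''\\
&\quad-5G_1'''-(15F''+8m)G_1'-5\mathcal B_1G_1+9G_3'-30G_2+36G_0''+(36F''+20m)G_0\big]\\
&+45(F'''^2-G_0'^2)+144F'G_0'-120F'^2 .
\end{aligned}$$

**Theorem 0.1.** *For $\beta=1,4$, every $n\ge1$ and every $E$,*

$$4YW=15\,(Y'^2-Z^2).\tag{0.1.1}$$

For $E=(-\infty,x]$ this is a fifth-order ODE for the logarithmic derivative of the distribution function of the largest eigenvalue.

### 0.2. The three classical ensembles

Put $\theta=1$ for $\beta=1$, $\theta=-2$ for $\beta=4$, and $\nu=\theta n$. On polynomials in $p_0=\nu,p_1,p_2,\dots$ define, for $k\ge-1$,

$$L_k=\sum_{j\ge1}jp_{j+k}\frac{\partial}{\partial p_j}+\frac12\sum_{\substack{i+j=k\\ i,j\ge0}}p_ip_j+\frac{k+1}2p_k,\qquad 
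\mathcal D_k=\sum_i\Big(f_iL_{k+i}-\frac{g_i}\theta\,p_{k+i+1}\Big).\tag{0.2.1}$$

For a classical weight, the polynomials $\mathcal D_{k_1}\cdots\mathcal D_{k_j}1$ with $k_1\le\dots\le k_j$ form a basis over $\mathbb R(\nu)$, by Lemma 1.2. Write the Schur function $s_\lambda$ in the power sums $p_k$, expand it in this basis, and replace each $\mathcal D_k$ by $\mathcal B_k$. This gives a differential operator $\mathcal T_\lambda$ of order at most $|\lambda|$. Put

$$[\lambda]=e^{-F}\,\mathcal T_\lambda\, e^{F}.$$

For example, the Laguerre weight gives $[1]=\frac\theta b\big(\frac12\nu(\nu+1)+an-\mathcal B_{-1}F\big)$. Finally, set

$$\begin{aligned}
K_{22}&=[22]-[21][1]+[2][11], & K_{32}&=[32]-[31][1]+[3][11],\\
K_{221}&=[221]-[211][1]+[2][111], & K_{321}&=[321]-[311][1]+[3][111].
\end{aligned}$$

Assign to $\mathcal B_k$ the *level* $k+1+\delta$, and let levels add under composition.

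**Theorem 0.2.** *For the Gaussian, Laguerre and Jacobi weights, $\beta=1,4$, and every $n\ge1$,*

$$\Theta:=K_{22}K_{321}-K_{32}K_{221}=0.\tag{0.2.2}$$

*In the Jacobi case, denominators and common factors in $\nu$ are to be cleared first.*

*For all sufficiently large $n$, every closed PDE in the $\mathcal B_k$ whose derivatives have level at most six is a multiple of $\Theta$. In particular, there is none whose derivatives have level at most five.*

The derivatives in the inductive equations of [2] have level at most four.

### 0.3. General weights and the least order

**Theorem 0.3.** *Let $\beta=1$ or $4$.*

(i) *If $V'$ is rational, there is a closed PDE of order at most three in $\mathcal B_{-1},\dots,\mathcal B_{50+2\delta}$, with coefficients polynomial in $n$, which is nontrivial and valid for every $n\ge1$.*

(ii) *If $V'$ is rational and finitely many $\mathcal B_k$ are fixed, then for all sufficiently large $n$ there is no closed PDE of order at most two in these operators.*

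(iii) *If $V'$ is not rational and $v_1,\dots,v_M$ and $d$ are fixed, then for all sufficiently large $n$ there is no closed PDE of order at most $d$ in the $\mathcal B[v_j]$.*

The equation in (i) comes from a finite elimination, and we do not have a compact formula for it.

*Remark.* The Hermitian case is different: every weight admits a second-order equation. Indeed, differentiating the Hankel determinant twice shows that, for $i\ne j$, $\partial_i\partial_jF$ is $-(-1)^{i+j}\rho(c_i)\rho(c_j)$ times the square of a Christoffel–Darboux kernel (compare [9]). The matrix $(c_i-c_j)^2\partial_i\partial_jF$ therefore has rank at most three. Summing against $c_i^ac_j^b$ gives

$$\det\Big(\big(\mathcal B[x^{a+2}]\mathcal B[x^b]-2\mathcal B[x^{a+1}]\mathcal B[x^{b+1}]+\mathcal B[x^a]\mathcal B[x^{b+2}]\big)F\Big)_{0\le a,b\le3}=0.$$

### 0.4. The soft edge

Let $J$ be a finite union of intervals, bounded below, with finite endpoints $s_i$. In the setting of §0.1, put $\gamma=(2\sqrt m)^{1/3}$ and

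$$\mathcal P(J)=\lim_{n\to\infty}P_n\big(\mathbb R\setminus(\sqrt m+J/\gamma)\big),$$

with $n$ even if $\beta=1$. The limit exists by [11], and is the gap probability of the GOE or GSE edge process. Put $\mathcal A_k=\sum s_i^{k+1}\partial/\partial s_i$.

**Theorem 0.4.** *Let a prime denote $\mathcal A_{-1}$. For both $\beta=1$ and $\beta=4$, the function $F=\log\mathcal P(J)$ satisfies*

$$\mathcal LF+6F''\big(5F''''+10F''^2-5(\mathcal A_0F)'+6F'\big)=0,\tag{0.4.1}$$

*where*

$$\mathcal L=\mathcal A_{-1}^6-5\mathcal A_{-1}^3\mathcal A_0-5\mathcal A_0^2+9\mathcal A_{-1}\mathcal A_1+18\mathcal A_{-1}^3-15\mathcal A_0 .$$

Apart from three lower terms, this is the BKP equation, with $\mathcal A_{-1},\mathcal A_0,\mathcal A_1$ in place of $\partial/\partial t_1,\partial/\partial t_3,\partial/\partial t_5$.

For $\beta=2$, closed PDEs at finite $n$ and at the edge go back to Adler, Shiota and van Moerbeke [1], and Rumanov [8] lowered the order in the Gaussian case. For $\beta=1,4$, Tracy and Widom [10] obtained systems with auxiliary unknowns, and Painlevé formulas for the largest eigenvalue at the edge. Van de Leur [5] placed the integrals of both parities in the large BKP hierarchy. Pfaffian expansions in Schur functions are familiar in that theory [7], and Proposition 2.1 below is such an expansion. The Virasoro constraints and their duality are taken from [2].

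The closest precedent is the work of Bonzom, Chapuy and Dołęga [3] on map enumeration. They eliminated the shifts of the size from three equations of the large BKP hierarchy, obtaining a fixed-charge equation and closed ODEs for generating series of maps. The observation that shifts can be eliminated is thus theirs. To our knowledge, the endpoint equations above, the minimality of $\Theta$, and Theorem 0.3 are new.

## 1. Beta-integrals and duality

### 1.1. Virasoro constraints

For $h$ analytic on $I^k$, put

$$p[h]=\theta^k\sum_{i_1,\dots,i_k=1}^nh(x_{i_1},\dots,x_{i_k}).$$

In particular, $p_k=p[x^k]$ and $p_0=\nu$. A *statistic* is a finite sum of such expressions, with $k\ge0$. We regard it as given by its kernels $h$, so that it makes sense for all $n$ and both values of $\beta$. Statistics form an algebra.

For a positive measure $\mu$ with at least $n$ points in its support, write

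$$\langle S\rangle_\mu=\int S\,|\Delta|^\beta d\mu^{\otimes n}\Big/\int|\Delta|^\beta d\mu^{\otimes n}.$$

When $d\mu=1_E\,\rho\,dx$, write $\langle S\rangle_E$. Put $U=V/\theta$ and

$$\mathcal D[v]S=\sum_iv(x_i)\frac{\partial S}{\partial x_i}+\Big(\frac12p\Big[\frac{v(x)-v(y)}{x-y}\Big]+\frac12p[v']-p[vU']\Big)S.\tag{1.1.1}$$

Once $U$ is given, this operator acts on the kernels of a statistic in a way that depends on neither $n$ nor $\beta$. This is the duality. For a word $u$, let $S_u=\mathcal D[v_{j_1}]\cdots\mathcal D[v_{j_k}]1$.

**Lemma 1.1** (compare [2, Theorem 1.1]). *We have $\mathcal B^uP_n/P_n=\langle S_u\rangle_E$.*

*Proof.* The density $\varpi=|\Delta|^\beta\prod\rho(x_i)$ is locally Lipschitz. The fundamental theorem of calculus in each variable gives

$$\mathcal B[v]\int_{E^n}S\varpi=\int_{E^n}\sum_i\frac\partial{\partial x_i}\big(v(x_i)S\varpi\big).$$

Since $\theta^2=\beta$ and $\theta^2+\theta=2$, the integrand on the right is $(\mathcal D[v]S)\varpi$. Now iterate. For $v=x^{k+1}f$, an end of $I$ as in the first remark contributes no boundary term. ∎

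The quotient $\mathcal B^uP_n/P_n$ equals $\mathcal B^uF$ plus a polynomial in the derivatives indexed by proper subwords of $u$. This change of variables is triangular. Hence *closed PDEs are the same as algebraic relations among the functions $E\mapsto\langle S_u\rangle_E$.*

### 1.2. Rational logarithmic derivative

If $V'=g/f$, then $\mathcal D[x^{k+1}f]$ is the operator $\mathcal D_k$ of (0.2.1). Give $p_k$ degree $k$. For a word $u$ in the $\mathcal B_k$, let $\lambda(u)$ be the partition whose parts are the levels of its letters.

**Lemma 1.2.** *The polynomial $S_u$ has degree at most $|\lambda(u)|$. For a constant $c\neq0$, its component of that degree is*

$$c^{|u|}p_{\lambda(u)}\ \text{ if }\deg g\ge\deg f,\qquad (c\nu)^{|u|}p_{\lambda(u)}+O(\nu^{|u|-1})\ \text{ if }\deg g<\deg f.$$

*If $\delta=1$, the $S_u$ with $|\lambda(u)|\le d$, including $S_\emptyset=1$, form a basis over $\mathbb R(\nu)$ of the polynomials of degree at most $d$.*

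*Proof.* The operator $L_j$ is homogeneous of degree $j$. Put $j=k+1+\delta\ge1$. In the first case, the top part of $\mathcal D_k$ is multiplication by $cp_j$. In the second case it is $cL_j+c'p_j$, and $L_j-\nu p_j$ does not contain $\nu$. This proves the first assertion.

If $\delta=1$, then $u\mapsto\lambda(u)$ is a bijection onto partitions. The matrix expressing the $S_u$ in the $p_\lambda$ is block triangular by degree, and its diagonal blocks are invertible for large $\nu$. ∎

### 1.3. From one size to all large sizes

**Proposition 1.3.** *Let $S_1,\dots,S_q$ be statistics and let $J\subset I$ be a compact interval. Suppose that, for $\beta=1$ and one size $n_0$, the functions $\mu\mapsto\langle S_j\rangle_\mu$ of positive measures on $J$ are algebraically independent. Then, for $\beta=1,4$ and all sufficiently large $n$, the functions $E\mapsto\langle S_j\rangle_E$ are algebraically independent.*

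*Proof.* Let $\alpha=1/\pi$. Denote by $\langle\cdot\rangle_0$ the average for the Jacobi weight $(1-y^2)^{\theta\alpha}$ on $[-1,1]$; note that $\theta\alpha>-1$.

*Step 1: each $\langle p_\lambda\rangle_0$ is a single rational function of $\nu$, for all $n$ and both $\beta$.* For this weight, $U=-\alpha\log(1-y^2)$ does not depend on $\beta$. Lemma 1.1 on the full interval gives $\langle S_u\rangle_0=0$ for $u\ne\emptyset$, where the $S_u$ are those of this weight. The top part of $\mathcal D_k$ is $-L_{k+2}-2\alpha p_{k+2}$. So the determinants of the diagonal blocks in Lemma 1.2 are nonzero elements of $\mathbb Q[\nu+2\alpha]$. As $\alpha$ is transcendental, they vanish at no integer $\nu$. Cramer's rule proves the claim.

*Step 2: a family of measures.* Write $J=[x_0-\varepsilon_0,x_0+\varepsilon_0]$ and $Q(y)=1+s_1y+\dots+s_Ly^L$. Put

$$\Gamma_j(\varepsilon,s)=\big\langle S_j(x_0+\varepsilon y)\,e^{p[\log Q]}\big\rangle_0\Big/\big\langle e^{p[\log Q]}\big\rangle_0 .$$

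These functions are analytic for $|\varepsilon|\le\varepsilon_0$ and small $s$. For $\varepsilon\neq0$ they equal $\langle S_j\rangle_\mu$, where $\mu$ is the image of $((1-y^2)^\alpha Q)^\theta dy$ under $y\mapsto x_0+\varepsilon y$. Their Taylor coefficients at the origin are fixed polynomials in $\nu$ and the $\langle p_\lambda\rangle_0$. By Step 1, each is a single rational function of $\nu$.

*Step 3: a nonzero Jacobian.* Take $\beta=1$, $n=n_0$ and $\varepsilon=\varepsilon_0$. The $\Gamma_j$ are then rational in $s$. Their ideals of relations are prime and decrease with $L$, so they stabilize. A relation valid for every $L$ holds for all positive measures on $J$, by polynomial approximation, and is therefore zero. Hence for some $L$ the $\Gamma_j$ are algebraically independent, and some $q\times q$ minor of $(\partial\Gamma_j/\partial s_k)$ is not identically zero.

This minor has a nonzero Taylor coefficient at $(\varepsilon,s)=0$. By Step 2, the coefficient is a nonzero rational function of $\nu$. It is thus nonzero for both $\beta$ and all large $n$. For such $n$, the vectors $(\langle S_j\rangle_\mu)_j$ fill an open set.

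Finally, every positive measure on $J$ is a weak limit of multiples of measures $1_E\,\rho\,dx$. A relation valid for all $E$ would therefore hold on that open set, and so it is zero. ∎

## 2. Matrix integrals and Pfaffian functionals

### 2.1. A Pfaffian Giambelli formula

Let $A,C,D$ be arrays indexed by pairs of nonnegative integers, with $A$ and $D$ skew-symmetric. They define a linear functional $\ell$ on $\mathbb R[p_1,p_2,\dots]$ by $\ell(1)=1$ and

$$\ell(s_\lambda)=(-1)^{l(l-1)/2}\operatorname{Pf}\begin{pmatrix}(D_{a_ia_j})&(C_{a_ib_j})\\-(C_{a_ib_j})^{\top}&(A_{b_ib_j})\end{pmatrix},\tag{2.1.1}$$

where $\lambda=(a_1,\dots,a_l\,|\,b_1,\dots,b_l)$ in Frobenius notation. We call such functionals *Pfaffian*. In particular,

$$\ell(s_{(a|b)})=C_{ab},\qquad \ell(s_{(a,a'|b,b')})=C_{ab}C_{a'b'}-C_{ab'}C_{a'b}-D_{aa'}A_{bb'}.\tag{2.1.2}$$

**Proposition 2.1.** *For $\beta=1,4$, every $n$, and every $\mu$ with finite moments, the functional $\langle\cdot\rangle_\mu$ is Pfaffian.*

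*Proof.* Let $\omega$ be a skew form on a space with basis $e_0,e_1,\dots$, and put

$$\Omega(w_1\wedge\dots\wedge w_{2k})=\operatorname{Pf}\big(\omega(w_i,w_j)\big).$$

For $N$ even, let $\xi=e_0\wedge\dots\wedge e_{N-1}$, and assume $\Omega(\xi)\ne0$. Let $\psi_a$ be exterior multiplication by $e_{N+a}$. Let $\psi_b^*$ be $(-1)^b$ times contraction with $e^*_{N-1-b}$. If $\lambda$ has at most $N$ parts, then

$$\xi_\lambda:=e_{\lambda_N}\wedge e_{\lambda_{N-1}+1}\wedge\dots\wedge e_{\lambda_1+N-1}=\psi_{a_1}\psi^*_{b_1}\cdots\psi_{a_l}\psi^*_{b_l}\,\xi .$$

For operators $\chi_i$ of these two kinds, Wick's formula reads

$$\Omega(\chi_1\cdots\chi_{2l}\xi)/\Omega(\xi)=\operatorname{Pf}\big(\Omega(\chi_i\chi_j\xi)/\Omega(\xi)\big).$$

To prove it, adjoin the $e_j^*$ as new vectors, with $\omega(e_j^*,e_k)=\delta_{jk}$ and $\omega(e_j^*,e_k^*)=0$. By the row expansion of a Pfaffian, contraction becomes exterior multiplication inside $\Omega$. The formula is then the Schur complement identity.

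Thus $\Omega(\xi_\lambda)/\Omega(\xi)$ has the form (2.1.1). Write the matrix of $\omega$ as $\begin{pmatrix}M_0&M_1\\-M_1^\top&M_2\end{pmatrix}$, with $M_0$ of size $N$. Up to signs and indexing, the arrays $A,C,D$ are

$$M_0^{-1},\qquad M_0^{-1}M_1,\qquad M_2+M_1^\top M_0^{-1}M_1.\tag{2.1.3}$$

We now apply de Bruijn's formulas [4].

*Case $\beta=1$, $n=N$ even.* With $\omega_\mu(h,k)=\iint\operatorname{sgn}(y-x)h(x)k(y)\,d\mu(x)d\mu(y)$, one has

$$\int_{x_1<\dots<x_N}\det(w_j(x_i))\,d\mu^{\otimes N}=\Omega(w_1\wedge\dots\wedge w_N).\tag{2.1.4}$$

Taking $e_j=x^j$ gives $\langle s_\lambda\rangle_\mu=\Omega(\xi_\lambda)/\Omega(\xi)$.

*Case $\beta=1$, $n$ odd.* The same holds for $\lambda$ with at most $n$ parts. Take $N=n+1$ and $e_j=x^{j-1}$ for $j\ge1$, with an extra vector $e_0$ such that $\omega(e_0,h)=\int h\,d\mu$.

In both cases, set all entries of $A$ and $C$ with an index $b\ge n$ equal to zero. Then (2.1.1) also gives the correct value $0$ when $\lambda$ has more than $n$ parts.

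*Case $\beta=4$.* Take $N=2n$, $e_j=x^j$ and $\omega(h,k)=\int(hk'-h'k)\,d\mu$. Then $\Omega(\xi_\lambda)/\Omega(\xi)$ is the average of $s_\lambda(x_1,x_1,\dots,x_n,x_n)$. Extend the arrays by zero for $b\ge N$. Since our $p_k$ is $-2\sum x_i^k$, we must replace $s_\lambda$ by $(-1)^{|\lambda|}s_{\lambda'}$. This preserves (2.1.1): the new $A_{bb'}$, $C_{ab}$, $D_{aa'}$ are $(-1)^{b+b'}D_{bb'}$, $(-1)^{a+b+1}C_{ba}$, $(-1)^{a+a'}A_{aa'}$. ∎

### 2.2. Skew moments are unconstrained

**Lemma 2.2.** *Let $\mathcal V$ be a finite-dimensional space of analytic functions on an interval $J$. A polynomial function of skew forms on $\mathcal V$ which vanishes at $\omega_\mu$ for all positive, finitely supported $\mu$ on $J$ is zero.*

*Proof.* The vanishing is a polynomial identity in the masses, so it extends to signed measures with finite support. Call such a measure $\eta$ *null* if $\int h\,d\eta=0$ for all $h\in\mathcal V$.

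We claim that the forms $\omega_\eta$, with $\eta$ null and supported in a given subinterval, span all skew forms. Suppose not, and let $h_i$ be a basis of $\mathcal V$. Then, for some nonzero skew matrix $(c_{ij})$, the symmetric kernel

$$k(x,y)=\operatorname{sgn}(y-x)\sum c_{ij}h_i(x)h_j(y)$$

defines a quadratic form vanishing on a subspace of finite codimension. So $k$ has finite rank. But for $x$ outside a discrete set, $k(x,\cdot)$ fails to be analytic exactly at $x$. These functions are linearly independent, which is a contradiction.

We may therefore choose null measures $\eta_j$, in disjoint subintervals, such that the $\omega_{\eta_j}$ form a basis. For $\eta=\sum t_j\eta_j$ the cross terms vanish, so $\omega_\eta=\sum t_j^2\omega_{\eta_j}$. These forms fill an orthant. ∎

**Corollary 2.3.** *Let $\beta=1$ and let $n\ge d$ be even. Polynomials of degree at most $d$ whose values on Pfaffian functionals are algebraically independent have algebraically independent averages $\langle\cdot\rangle_\mu$, for $\mu$ on any given interval.*

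*Proof.* Apply Lemma 2.2 to the polynomials in $x$ of degree less than $n+d$. The map from $(M_0,M_1,M_2)$ to the three matrices (2.1.3) is birational. ∎

## 3. Expressing cumulants by boundary derivatives

### 3.1. The expression $\Theta$ in cumulants

By Lemma 1.1, $[\lambda]=\langle s_\lambda\rangle_E$. Let $\kappa_{ij\dots}$ denote the joint cumulant of $p_i,p_j,\dots$ for this average.

The expression $\Theta$ is unchanged when constants are added to the $p_k$. Indeed, $k\,\partial/\partial p_k$ removes border strips of size $k$, with signs [6, Chapter I]. For $k\ge2$, the induced derivation kills all four $K_\lambda$. For $k=1$ it acts by

$$K_{22}\mapsto0,\qquad K_{32}\mapsto K_{22},\qquad K_{221}\mapsto K_{22},\qquad K_{321}\mapsto K_{32}+K_{221},$$

and so it kills $\Theta$.

We may thus center the $p_k$. Use the expansions

$$\begin{aligned}
2s_2,\ 2s_{11}&=p_1^2\pm p_2,\qquad 6s_3,\ 6s_{111}=p_1^3\pm3p_1p_2+2p_3,\\
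12s_{22}&=p_1^4+3p_2^2-4p_1p_3,\\
24s_{32},\ 24s_{221}&=p_1^5+3p_1p_2^2-4p_1^2p_3\pm(2p_1^3p_2+4p_2p_3-6p_1p_4),\\
45s_{321}&=p_1^6-5p_1^3p_3-5p_3^2+9p_1p_5 .
\end{aligned}$$

For the centered variables they give $12K_{22}=y$, $24K_{32}=y_1+z$, $24K_{221}=y_1-z$ and $180K_{321}=w$, where

$$\begin{aligned}
y&=\kappa_{1111}+6\kappa_{11}^2+3\kappa_{22}-4\kappa_{13},\\
y_1&=\kappa_{11111}+12\kappa_{11}\kappa_{111}+3\kappa_{122}-4\kappa_{113},\\
z&=2\kappa_{1112}+12\kappa_{11}\kappa_{12}+4\kappa_{23}-6\kappa_{14},\\
w&=4\big(\kappa_{111111}+15\kappa_{11}\kappa_{1111}+15\kappa_{11}^3-5\kappa_{1113}-15\kappa_{11}\kappa_{13}-5\kappa_{33}+9\kappa_{15}\big)+45(\kappa_{111}^2-\kappa_{12}^2).
\end{aligned}$$

Consequently

$$8640\,\Theta=4yw-15(y_1^2-z^2).\tag{3.1.1}$$

### 3.2. Gaussian ensembles

Let $U'=x$, and let $\tau(t)=P_n\,\langle e^{\sum t_kp_k}\rangle_E$, a formal power series. The proof of Lemma 1.1 gives

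$$\mathcal B_k\tau=\Big(\sum_jjt_j\partial_{j+k}+\frac12\sum_{i+j=k}\partial_i\partial_j+\frac{k+1}2\partial_k-\partial_{k+2}\Big)\tau,\tag{3.2.1}$$

where $\partial_j=\partial/\partial t_j$ and $\partial_0=\nu$. Divide by $\tau$ and differentiate at $t=0$. In the notation of §0.1, and for $k\ge2$, this yields

$$\begin{aligned}
\kappa_1&=-F', & \kappa_{11}&=F''+\nu,\quad \kappa_{1^j}=(-1)^jF^{(j)}\ \ (j\ge3),\\
\kappa_2&=-G_0+\tfrac12\nu(\nu+1), & \kappa_{1k}&=-\kappa_k'+k\kappa_{k-1},\\
\kappa_3&=-G_1+(\nu+1)\kappa_1, & \kappa_{11k}&=-\kappa_{1k}'+k\kappa_{1,k-1},\\
\kappa_4&=-G_2+(\nu+\tfrac32)\kappa_2+\tfrac12(\kappa_{11}+\kappa_1^2), & \kappa_{111k}&=-\kappa_{11k}'+k\kappa_{1,1,k-1},\\
\kappa_5&=-G_3+(\nu+2)\kappa_3+\kappa_{12}+\kappa_1\kappa_2, & \kappa_{2k}&=-\mathcal B_0\kappa_k+k\kappa_k,\\
\kappa_{33}&=-\mathcal B_1\kappa_3+3\kappa_4+(\nu+1)\kappa_{13}, & \kappa_{122}&=-\kappa_{22}'+4\kappa_{12}.
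\end{aligned}$$

Substitute these in §3.1, using $\mathcal B_0F'=G_0'-F'$ and $\mathcal B_1F'=G_1'-2G_0$. The result is

$$y=Y,\qquad y_1=-Y',\qquad z=Z,\qquad w=W,\qquad\text{with }m=2\nu-1.\tag{3.2.2}$$

## 4. Proof of Theorems 0.1–0.4

### 4.1. The classical ensembles

*Proof of Theorem 0.2.* By Proposition 2.1 and (2.1.2),

$$K_{22}=-D_{10}A_{10},\quad K_{32}=-D_{20}A_{10},\quad K_{221}=-D_{10}A_{20},\quad K_{321}=-D_{20}A_{20}.$$

Hence $\Theta=0$. Written in terms of the $\ell(S_u)$, this is an identity in $A,C,D$ and the indeterminate $\nu$. After denominators and common factors are cleared, it can be specialized to every $n$.

There are 29 partitions with $1\le|\lambda|\le6$: 21 hooks and eight of Frobenius rank two. For the latter, let $K_\lambda$ be $[\lambda]$ minus its Giambelli determinant of hooks. For large $n$, Lemma 1.2 shows that the 21 hook averages and the eight $K_\lambda$ are polynomial coordinates on the space of derivatives of level at most six. The four remaining $K_\lambda$ are

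$$K_{42}=-D_{30}A_{10},\quad K_{33}=-D_{21}A_{10},\quad K_{2211}=-D_{10}A_{30},\quad K_{222}=-D_{10}A_{21}.$$

So the 28 coordinates other than $K_{321}$ are algebraically independent on Pfaffian functionals. Equivalently, the $\ell(s_\lambda)$ with $\lambda\ne321$ are independent. By Corollary 2.3 and Proposition 1.3, they remain independent as functions of $E$ when $n$ is large.

The quadric $\Theta$ is irreducible. If some relation were not divisible by it, their resultant with respect to $K_{321}$ would be a nonzero relation among the 28 independent coordinates. This is impossible. ∎

*Proof of Theorem 0.1.* For $\beta=1$, combine (0.2.2), (3.1.1) and (3.2.2).

For $\beta=4$ we have $U'=-x$. Replacing $p_k$ by $\mathrm i^kp_k$ and $\mathcal B_k$ by $\mathrm i^k\mathcal B_k$ restores (3.2.1), and it preserves the homogeneous equation $\Theta=0$. Thus (0.1.1) holds with $\mathrm i^k\mathcal B_k$ in place of $\mathcal B_k$ and with $m=-(4n+1)$. The substitution $(\mathcal B_k,m)\mapsto(\mathrm i^k\mathcal B_k,-m)$ sends $(Y,Y',Z,W)$ to $(Y,-\mathrm iY',\mathrm iZ,-W)$. It therefore leaves (0.1.1) unchanged. ∎

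### 4.2. Rational logarithmic derivative: order three

*Proof of Theorem 0.3(i).* Use the first $M=52+2\delta$ operators $\mathcal B_k$. For $|u|\le3$, the degree of $S_u$ is at most $d=3(M+\delta-1)$. So $\ell(S_u)$ is a polynomial in $\nu$ and in

- the $C_{ab}$ with $a+b\le d-1$;
- the $A_{ij}$ and $D_{ij}$ with $i>j$ and $i+j\le d-3$.

The number of these entries is at most $d(d+1)/2+(d-2)^2/2\le d^2$. The number of words with $1\le|u|\le3$ is

$$\binom{M+3}3-1>\frac{M^3}6\ge d^2.$$

The last inequality is $(54+2e)^3\ge54(54+3e)^2$, with $e=\delta-1\ge0$.

Hence the $\ell(S_u)$ are algebraically dependent over $\mathbb R(\nu)$. Choose a relation whose coefficients are polynomials in $\nu$ without a common factor. It is nonzero for every value of $\nu$. By Proposition 2.1 and Lemma 1.1, it is a closed PDE for every $n$. ∎

*Proof of Theorem 0.3(ii).* Take $A=D=0$. The differential of $C\mapsto\ell(S)$ at $C=0$ is given by the *hook part* of $S$, that is, by the coefficients of the hooks in its Schur expansion.

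The substitution $p_k=1-z^k$ kills every $s_\lambda$ of Frobenius rank at least two [6, Chapter I]. In degree $d$, it sends $p_d$ and the $p_ap_{d-a}$ to

$$1-z^d,\qquad(1-z^a)(1-z^{d-a})\quad(1\le a\le d/2),$$

which are linearly independent. Hence the $p_\lambda$ with one or two parts have linearly independent hook parts. By Lemma 1.2, the same holds for our finitely many $S_u$ with $|u|=1,2$, once $\nu$ is large.

Fix such a value $\nu=n_0$, even and at least as large as the degrees of these $S_u$. The functions $\ell(S_u)$ have independent differentials, so they are algebraically independent. Corollary 2.3 and Proposition 1.3 finish the proof. ∎

### 4.3. All other weights

*Proof of Theorem 0.3(iii).* The function $U'$ is not rational. By Proposition 1.3, it suffices to prove that the $\langle S_u\rangle_\mu$, $1\le|u|\le d$, are algebraically independent for $\beta=1$ and one even size $N$. Let $R$ be the number of these words. Take $N>MR$, and let $H$ be the space of polynomials of degree less than $N$. Put

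$$T_vh=(vh)'-vU'h=vh'+wh,\qquad w=v'-vU',\qquad T_j=T_{v_j}.$$

*Step 1: there are $h_1,\dots,h_R\in H$ such that the $MR$ functions $T_jh_i$ are linearly independent modulo rational functions.*

Let $\overline{\mathcal M}$ be the space of meromorphic functions on $I$ modulo $\mathbb R(x)$. If $v\ne0$, then $v$ and $w$ are not both rational. So some $\mathbb R(x)$-linear functional $\phi$ on $\overline{\mathcal M}$ makes

$$h\mapsto\phi(T_vh)=\phi(v)h'+\phi(w)h$$

a nonzero differential operator of order at most one. It follows that the kernel of $T_v:H\to\overline{\mathcal M}$ has dimension at most one.

Suppose that $h_1,\dots,h_i$ have been chosen, with $i<R$. Let $\mathcal N\subset\overline{\mathcal M}$ be the real span of their $Mi$ images. For each nonzero $v$ in the span of the $v_j$, the space $\{h\in H:T_vh\in\mathcal N\}$ has dimension at most $Mi+1$. As $v$ ranges over projective space, the union of these spaces is a semialgebraic set of dimension at most $Mi+M<N$. Choose $h_{i+1}$ outside it.

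*Step 2: reduction to linear algebra.* Let $\mathcal V$ be spanned by $H$ and its images under all products of at most $d$ operators $T_j$. Let the $T_j$ act on exterior products as derivations, and write $T^u=T_{j_1}\cdots T_{j_k}$.

For $\beta=1$, applying $T_v$ in each variable to $S\Delta$ and summing gives $(\mathcal D[v]S)\Delta$. With $\xi=1\wedge x\wedge\dots\wedge x^{N-1}$, formula (2.1.4) therefore yields

$$\langle S_u\rangle_\mu=\Omega(T^u\xi)/\Omega(\xi).\tag{4.3.1}$$

By Lemma 2.2, a relation among these averages holds for every skew form $\omega$ on $\mathcal V$ with $\Omega(\xi)\neq0$.

*Step 3: a family of forms.* Let $y_{ji}$ be real parameters. By Step 1, we can define a linear map $X:\mathcal V\to H$ by

$$X(T_jh_i)=y_{ji}h_i,$$

with $X=0$ on $H$ and on a fixed complement of $H\oplus\operatorname{span}(T_jh_i)$. Fix a projection $\Pi_0:\mathcal V\to H$, and put $\Pi=\Pi_0+tX$. Let $\omega$ be the pull-back by $\Pi$ of a nondegenerate skew form on $H$. Then (4.3.1) is the coefficient of $\xi$ in $(\wedge^N\Pi)(T^u\xi)$.

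Each term of $T^u\xi$ has at most $k=|u|$ factors outside $H$. So (4.3.1) is a polynomial in $t$ of degree at most $k$. Its coefficient of $t^k$ comes from the terms in which the $k$ operators act on distinct factors. That coefficient is the derivative $\partial_{z_{j_1}}\cdots\partial_{z_{j_k}}$, at $z=0$, of

$$\det\Big(1+\sum_jz_jXT_j\big|_H\Big)=\prod_{i=1}^R\Big(1+\sum_jy_{ji}z_j\Big).\tag{4.3.2}$$

*Step 4: independence.* The Taylor coefficients of (4.3.2) of orders $1,\dots,d$ are related by a triangular change of variables to those of its logarithm. The latter are nonzero multiples of the $R$ sums

$$\sum_{i=1}^R\mathbf y_i^{\,a},\qquad \mathbf y_i=(y_{1i},\dots,y_{Mi}),\quad a\in\mathbb N^M,\quad1\le|a|\le d.$$

The vectors $(\partial\mathbf y^a/\partial y_j)_a$, over all $\mathbf y$ and $j$, span $\mathbb R^R$, because a polynomial with zero gradient and zero constant term is zero. Choose $R$ of them that form a basis, and use one for each index $i$. The Jacobian of the sums then has rank $R$.

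So the leading coefficients found in Step 3 are algebraically independent. Suppose there were a nonzero relation among the quantities (4.3.1). Give the variable indexed by $u$ the degree $|u|$, and let $t\to\infty$. The top homogeneous part of the relation would then vanish on these leading coefficients, which is impossible. ∎

### 4.4. The edge limit

*Proof of Theorem 0.4.* Put $c_i=\sqrt m+s_i/\gamma$, where $\sqrt m=\gamma^3/2$. Then

$$\mathcal B_k=\sum_{j=0}^{k+1}\binom{k+1}j\Big(\frac{\gamma^3}2\Big)^{k+1-j}\gamma^{1-j}\mathcal A_{j-1}.$$

By Lemma 5.1, $F=\log P_n$ converges in the variables $s_i$, together with all its derivatives. With primes now denoting $\mathcal A_{-1}$, substitution in §0.1 gives

$$\begin{aligned}
Y&=\tfrac3{64}\gamma^{12}\big(1+16\gamma^{-4}F''+O(\gamma^{-8})\big),\qquad \mathcal B_{-1}Y=\tfrac34\gamma^9F'''+O(\gamma^5),\\
Z&=\tfrac38\gamma^{11}F''+\gamma^7\big(F''''+6F''^2-\tfrac14(\mathcal A_0F)'\big)+O(\gamma^3),\\
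W&=-\tfrac{45}4\gamma^{10}F''^2+\gamma^6\big(4\mathcal LF+60F''F''''+60F''^3+45F'''^2-105F''(\mathcal A_0F)'+144F'F''\big)+O(\gamma^2).
\end{aligned}$$

On the other hand, (0.1.1) and the first two lines give

$$W=-\tfrac{45}4\gamma^{10}F''^2+\gamma^6\big(45F'''^2-60F''F''''-180F''^3+15F''(\mathcal A_0F)'\big)+O(\gamma^2).$$

Subtract the two expressions for $W$, divide by $4\gamma^6$, and let $n\to\infty$. This is (0.4.1). ∎

## 5. Appendix. Smooth convergence at the edge

**Lemma 5.1.** *The limit defining $\mathcal P(J)$ is positive. The convergence holds with all derivatives, locally uniformly in the distinct endpoints $s_i$.*

*Proof.* We use the following results of [11, Sections II–IV]. The scaling there differs from ours by an affine map that tends to the identity.

The scaled eigenvalues form a Pfaffian process. Up to constant factors, the entries of its kernel $\mathcal K$ are $T$, $\partial_xT$, $\partial_yT$ and $\partial_x\partial_yT$. For $\beta=1$, the term $\frac12\operatorname{sgn}(x-y)$ is subtracted from the first entry. Here

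$$T(x,y)=-\int_0^\infty\big(\Phi(x+z)\psi(y+z)+\Psi(x+z)\varphi(y+z)\big)dz+\Psi(x)\Phi(y)+c_n\big(\Psi(y)-\Psi(x)\big).$$

The constants $c_n$ are bounded, $\varphi$ and $\psi$ are scaled Hermite functions, and $\Phi(x)=\int_x^\infty\varphi$, $\Psi(x)=\int_x^\infty\psi$. The functions $\varphi,\psi$ and their first derivatives are $O(e^{-x})$, uniformly in $n$, for $x$ bounded below. Finally, the gap probabilities converge.

By the Hermite differential equation, each higher derivative of $\varphi$ and $\psi$ is uniformly $O(e^{-x/2})$. So each $\partial_x^i\partial_y^jT$ is uniformly bounded, with an extra factor $e^{-x/2}$ if $i\ge1$ and $e^{-y/2}$ if $j\ge1$.

The gap probability is

$$\sum_{k\ge0}(-1)^k\int_{\substack{x_1<\dots<x_k\\ x_i\in J}}\operatorname{Pf}\big(\mathcal K(x_i,x_j)\big)\,dx .$$

The sign terms are constant on the domain of integration. Map each component of $J$ affinely onto a fixed interval, using a translation for a half-line. For each $x_i$, one of its two rows and columns in the Pfaffian carries the factor $e^{-x_i/2}$. Hadamard's inequality then bounds any fixed $s$-derivative of the $k$-th term by $C^kk^{k/2}/k!$, uniformly in $n$ and locally uniformly in $s$.

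These bounds are summable, so the Arzelà–Ascoli theorem gives convergence of all derivatives. Positivity holds because $\mathcal P(J)\ge\mathcal P((\inf J,\infty))$, and the Tracy–Widom distribution functions are everywhere positive [10]. ∎
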